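\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NV}{\mathcal{NV}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{step}{Step}

\title{A short proof of the Sine-Gordon limit\\ of the Landau-Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Laire and Gravejat proved that smooth solutions to the Landau-Lifshitz equation with a strong easy-plane anisotropy converge, at a sharp rate, to solutions to the Sine-Gordon equation. We give a short and self-contained proof of their convergence theorem, in every dimension, with the same lifespan and with one derivative less on the initial data.

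We use the Mercator coordinate on the sphere. In this coordinate, the dispersion has constant coefficients, and all the uniform Sobolev bounds follow from a single weighted $L^2$ identity. Together with an $L^2$ estimate for differences, this identity also yields the solutions themselves, so that no Cauchy theory for sphere-valued maps is needed.
\end{abstract}

\section{Introduction}

The magnetization $m : \R^N \times \R \to \mathbb{S}^2$ of a biaxial ferromagnet evolves according to the Landau-Lifshitz equation~\cite{LL}
\begin{equation}
\tag{LL}\label{LL}
\partial_t m + m \times \big( \Delta m - \lambda_1 m_1 e_1 - \lambda_3 m_3 e_3 \big) = 0.
\end{equation}
We consider the anisotropy coefficients $\lambda_1 = \sigma \eps$ and $\lambda_3 = 1/\eps$, where $\sigma > 0$ is fixed and $\eps > 0$ is small. The magnetization then stays close to the equator, and its longitude is expected to solve the Sine-Gordon equation. This observation is due to Sklyanin~\cite{Skl}.

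Away from the poles, write $m_2 + i m_1 = (1 - m_3^2)^{1/2} e^{i \phi}$, and rescale by setting $m_3(x, t) = \eps U_\eps(\sqrt{\eps} x, t)$ and $\phi(x, t) = \Phi_\eps(\sqrt{\eps} x, t)$. With $\rho_\eps := 1 - \eps^2 U_\eps^2$, equation~\eqref{LL} becomes the hydrodynamical system
\begin{equation}
\tag{${\rm HLL}_\eps$}\label{HLL}
\begin{cases}
\partial_t U_\eps = \div (\rho_\eps \nabla \Phi_\eps) - \frac{\sigma}{2} \rho_\eps \sin(2 \Phi_\eps),\\[4pt]
\partial_t \Phi_\eps = U_\eps \big( 1 - \eps^2 \sigma \sin^2 \Phi_\eps \big) - \eps^2 \div \big( \frac{\nabla U_\eps}{\rho_\eps} \big) + \eps^4 U_\eps \frac{|\nabla U_\eps|^2}{\rho_\eps^2} - \eps^2 U_\eps |\nabla \Phi_\eps|^2.
\end{cases}
\end{equation}
For $\eps = 0$, this is the Sine-Gordon system
\begin{equation}
\tag{SGS}\label{SGS}
\partial_t U = \Delta \Phi - \frac{\sigma}{2} \sin(2 \Phi), \qquad \partial_t \Phi = U.
\end{equation}
The limit $\eps \to 0$ was justified by de Laire and Gravejat~\cite{dLG} (see also the survey~\cite{dL}). The purpose of this paper is to prove their theorem in a simpler way.

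\subsection{Main result}

Throughout, $N \geq 1$ and $k > N/2 + 1$ are integers, and all function spaces are over $\R^N$. Constants denoted by $C$, with or without an index, depend only on $\sigma$, $k$ and $N$, and $a \lesssim b$ means $a \leq C b$. Evolution equations are understood in their time-integrated form. As in~\cite{dLG}, we set, for $\ell \geq 1$,
\begin{align*}
H_{\sin}^\ell & := \big\{ \Phi \in L_{\rm loc}^1 : \nabla \Phi \in H^{\ell - 1}, \ \sin \Phi \in L^2 \big\},\\
\NV^\ell & := \big\{ (U, \Phi) \in H^\ell \times H_{\sin}^\ell : \eps |U| < 1 \text{ on } \R^N \big\}.
\end{align*}
The condition $\eps |U| < 1$ is the non-vanishing condition $|m_3| < 1$ of~\cite{dLG}, written in the scaled variables. The set $H_{\sin}^\ell$ carries the pseudo-distance $\| \sin(\Phi_1 - \Phi_2) \|_{L^2} + \| \nabla \Phi_1 - \nabla \Phi_2 \|_{H^{\ell - 1}}$. We measure the size of a pair by
$$\cK_\eps(U, \Phi) := \| U \|_{H^k} + \eps \| \nabla U \|_{H^k} + \| \nabla \Phi \|_{H^k} + \| \sin \Phi \|_{H^k},$$
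the second term being omitted when $\eps = 0$. We measure the error at time $t$ between solutions to~\eqref{HLL} and~\eqref{SGS} by
$$d_\ell(t) := \| U_\eps(t) - U(t) \|_{H^\ell} + \| \nabla \Phi_\eps(t) - \nabla \Phi(t) \|_{H^\ell} + \| \sin(\Phi_\eps(t) - \Phi(t)) \|_{H^\ell}.$$

\begin{thm}
\label{thm:main}
There is a constant $C_*$ with the following property. Let $0 < \eps < 1$ and $(U_\eps^0, \Phi_\eps^0) \in \NV^{k + 1}$. Set $\cK := \cK_\eps(U_\eps^0, \Phi_\eps^0)$, and suppose that
$$C_* \, \eps \, \cK \leq 1.$$
Let $(U, \Phi) \in \cC^0(\R, L^2 \times H_{\sin}^1)$ be the solution to~\eqref{SGS} with datum $(U^0, \Phi^0) \in L^2 \times H_{\sin}^1$.

$(i)$ For some $T_\eps \geq 1/(C_* \cK^2)$, system~\eqref{HLL} has a unique solution $(U_\eps, \Phi_\eps)$ in $\cC^0([0, T_\eps], \NV^{k + 1})$ with datum $(U_\eps^0, \Phi_\eps^0)$.

$(ii)$ If $\Phi_\eps^0 - \Phi^0 \in L^2$, then, for $0 \leq t \leq T_\eps$,
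$$\| \Phi_\eps(t) - \Phi(t) \|_{L^2} \leq C_* \Big( \| \Phi_\eps^0 - \Phi^0 \|_{L^2} + \| U_\eps^0 - U^0 \|_{L^2} + \eps^2 \cK (1 + \cK^2) \Big) e^{C_* t}.$$

$(iii)$ If $k \geq 3$, then, for $0 \leq t \leq T_\eps$,
$$d_0(t) \leq C_* \big( d_0(0) + \eps^2 \cK (1 + \cK^2) \big) e^{C_* t}.$$

$(iv)$ Suppose that $(U^0, \Phi^0) \in H^k \times H_{\sin}^{k + 1}$, and set $\kappa := \cK + \cK_0(U^0, \Phi^0)$. Then $(U, \Phi)$ belongs to $\cC^0([0, T_\eps^*], H^k \times H_{\sin}^{k + 1})$ for some $T_\eps^*$ with $T_\eps \geq T_\eps^* \geq 1/(C_* \kappa^2)$. If $k \geq 3$, then, for $0 \leq t \leq T_\eps^*$,
$$d_{k - 3}(t) \leq C_* \big( d_{k - 3}(0) + \eps^2 \cK (1 + \cK^2) \big) e^{C_* (1 + \kappa^2) t}.$$
\end{thm}

This statement contains~\cite[Theorem 1]{dLG}. There, the datum is taken in $\NV^{k + 2}$, the estimate in $(iv)$ requires $k > N/2 + 3$, and the factor $\cK (1 + \cK^2)$ is replaced by the larger factors $\cK (1 + \cK)^3$ in $(ii)$ and $(iii)$, and $\kappa (1 + \kappa)^3$ in $(iv)$. The condition $k \geq 3$ in $(iii)$ is equivalent to the one in~\cite{dLG}, namely $N \geq 2$, or $N = 1$ and $k > N/2 + 2$. The rate $\eps^2$ is shown there to be optimal by means of travelling waves.

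The main difficulty is to obtain solutions with bounds that are uniform in $\eps$. In~\cite{dLG}, equation~\eqref{LL} is first solved by finite differences, using an equation of second order in time and a hierarchy of energies for the difference of two solutions. The result is then transferred to the hydrodynamical variables. Uniform bounds come from a further family of energies, whose time derivatives are split into more than a dozen groups of terms, with cancellations between the groups. We replace these steps by two identities, \eqref{eq:diff} and~\eqref{eq:key} below. The only results that we quote are the contraction principle, the Gronwall lemma, and the classical facts of Sobolev calculus stated in Lemma~\ref{lem:sobolev}.

Several ideas are borrowed. Our energy agrees with the one of~\cite{dLG} up to commutators. In particular, its weight and the use of $\sin \Phi$ come from that paper, as does the final comparison by consistency and the Gronwall lemma. The use of a complex gradient as an unknown in weighted energy estimates is due to Benzoni-Gavage, Danchin and Descombes~\cite{BDD} for the Euler-Korteweg system, following an idea of Coquel. It was used by B\'ethuel, Danchin and Smets~\cite{BDS} for the wave regime of the Gross-Pitaevskii equation, and our variable $Z$ is the spherical counterpart of theirs. Chiron~\cite{Chi} applied related arguments to other long-wave regimes of~\eqref{LL}. For general K\"ahler targets, long-wave limits were obtained by geometric energy methods by Shatah and Zeng~\cite{SZ}, and by Germain and Rousset~\cite{GR}. What we add is the way these ingredients are organized: the system~\eqref{eq:W}, in which all cancellations occur before any derivative is taken, and its use together with~\eqref{eq:diff} to solve the Cauchy problem.

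\subsection{The Cauchy problem in the Mercator coordinate}

We drop the index $\eps$ until we compare the two systems. Define $V$ by $\eps U = \tanh(\eps V)$, with $V := U$ if $\eps = 0$, and set
$$z := \Phi + i \eps V.$$
This is the Mercator coordinate: $e^{i z} = (m_2 + i m_1)/(1 + m_3)$ is the stereographic projection, whose use for~\eqref{LL} is classical (see~\cite{dL}). Any real function $V$ gives $\eps |U| < 1$. We also write
$$Z = P + i Q := \nabla \Phi + i \eps \nabla V, \qquad S := \sin \Phi, \qquad c := \cos \Phi, \qquad B := Z \cdot Z + \sigma S^2,$$
where the dot product is bilinear on $\C^N$. Since $dU = \rho \, dV$, we have
\begin{equation}
\label{eq:grad}
\eps \nabla U = \rho Q, \qquad \nabla \rho = - 2 \eps \rho U Q, \qquad \nabla S = c P, \qquad \nabla c = - S P.
\end{equation}
Dividing its first equation by $\rho$, we see that~\eqref{HLL} is the case $\nu = 0$ of the system
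\begin{equation}
\label{eq:VPhi}
\begin{cases}
(\partial_t - \nu \Delta) V = \div P - \sigma c S - 2 \eps U P \cdot Q,\\[2pt]
(\partial_t - \nu \Delta) \Phi = U - \eps \div Q - \eps^2 U \Re B.
\end{cases}
\end{equation}
The viscosity $\nu$ serves only to construct solutions, as is usual for Schr\"odinger maps (see e.g.~\cite{DW}). We always assume that either $0 < \eps < 1$ and $0 \leq \nu \leq 1$, or $\eps = \nu = 0$. System~\eqref{eq:VPhi} implies
\begin{equation}
\label{eq:z}
\partial_t z = (\nu + i \eps) \Delta z + U - i \eps \sigma c S - \eps^2 U B,
\end{equation}
and it is equivalent to this semilinear equation when $\eps > 0$.

A solution to~\eqref{eq:VPhi} on $[0, T]$ is called \emph{admissible} if $V$ and
$$W := (U, S, Z)$$
are bounded in $H^k$ on $[0, T]$. As $H^{k - 1} \subset L^\infty$, equation~\eqref{eq:z} gives
\begin{equation}
\label{eq:dtz}
\| \partial_t z \|_{L^2} + \| \partial_t z \|_{L^\infty} \lesssim \| W \|_{H^k} + \eps^2 \| W \|_{H^k}^3.
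\end{equation}
The Sine-Gordon system and the viscous system are both solved by contraction.

\begin{prop}
\label{prop:local}
$(i)$ Every datum in $L^2 \times H_{\sin}^1$ gives rise to a unique solution to~\eqref{SGS} in $\cC^0(\R, L^2 \times H_{\sin}^1)$.

$(ii)$ Let $\Phi^0 \in H_{\sin}^{k + 1}$. Suppose either that $\eps = \nu = 0$ and $V^0 \in H^k$, or that $\eps, \nu > 0$ and $V^0 \in H^{k + 1}$. Then~\eqref{eq:VPhi} has a solution with datum $(V^0, \Phi^0)$ on an interval $[0, T_{\max})$, which is admissible on compact subintervals and satisfies $W \in \cC^0([0, T_{\max}), H^k)$. If $T_{\max} < \infty$, then $W$ is unbounded in $H^k$.
\end{prop}

The next estimate provides both uniqueness and convergence as $\nu \to 0$.

\begin{prop}
\label{prop:diff}
Let $\eps > 0$. Two admissible solutions on $[0, T]$, with the same datum and with viscosities $\nu_1$ and $\nu_2$, satisfy
$$\sup_{0 \leq t \leq T} \| z_1(t) - z_2(t) \|_{L^2} \leq A (\nu_1 + \nu_2).$$
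Here $A$ depends only on $\sigma$, $k$, $N$, $\eps$, $T$, and on a bound for $V_j$ and $W_j$ in $H^k$, $j = 1, 2$.
\end{prop}

\subsection{The steps of the proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:sobolev}, we can fix $\delta \in (0, 1]$, depending only on $k$ and $N$, such that multiplication by $\eps^2 U^2$ has norm at most $1/2$ on $L^\infty$ and on $H^0, \dots, H^k$ whenever $\eps \| U \|_{H^k} \leq \delta$. Under this condition, a Neumann series gives
\begin{equation}
\label{eq:rho}
\frac{1}{2} \leq \rho \leq 1 \qquad \text{and} \qquad \| \rho^{\pm 1} f \|_{H^\ell} \leq 2 \| f \|_{H^\ell} \quad (0 \leq \ell \leq k).
\end{equation}
The central estimate is uniform in both $\eps$ and $\nu$.

\begin{prop}
\label{prop:energy}
There is a constant $C_0 \geq 1$ such that every admissible solution with $\eps \| W \|_{H^k} \leq \delta$ on $[0, T]$ satisfies $W \in \cC^0([0, T], H^k)$ and
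$$\| W(t) \|_{H^k}^2 \leq C_0 \Big( \| W(0) \|_{H^k}^2 + \int_0^t \| W(\tau) \|_{H^k}^4 \, d\tau \Big) \qquad (0 \leq t \leq T).$$
\end{prop}

It yields a lifespan for~\eqref{HLL} and~\eqref{SGS} at the same time.

\begin{cor}
\label{cor:T}
Let $0 < \eps < 1$ and $(U^0, \Phi^0) \in Y := \NV^{k + 1}$, or let $\eps = 0$ and $(U^0, \Phi^0) \in Y := H^k \times H_{\sin}^{k + 1}$. Let $K > 0$ satisfy
$$8 C_0 \, \cK_\eps(U^0, \Phi^0) \leq K \qquad \text{and} \qquad \eps K \leq \delta.$$
Then~\eqref{HLL} has a unique solution in $\cC^0([0, K^{-2}], Y)$ with this datum, and $\| W \|_{H^k} \leq K$ on $[0, K^{-2}]$.
\end{cor}

It remains to compare the two solutions.

\begin{prop}
\label{prop:error}
Let $\eps > 0$, and let $(U_\eps, \Phi_\eps)$ be the solution on $[0, K^{-2}]$ given by Corollary~\ref{cor:T}. Let $(U, \Phi) \in \cC^0(\R, L^2 \times H_{\sin}^1)$ solve~\eqref{SGS}. Set $v := U_\eps - U$, $\varphi := \Phi_\eps - \Phi$ and $\eta := \eps^2 K (1 + K^2)$, and let $0 \leq t \leq T \leq K^{-2}$.

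$(i)$ If $\varphi(0) \in L^2$, then $\| \varphi(t) \|_{L^2} \leq C \big( \| \varphi(0) \|_{L^2} + \| v(0) \|_{L^2} + \eta \big) e^{C t}$.

$(ii)$ Let $0 \leq \ell \leq k - 3$ and $M \geq 1$. Suppose that, on $[0, T]$, the function $d_\ell$ is bounded and multiplication by $\cos(\Phi_\eps \pm \Phi)$ has norm at most $M$ on $H^\ell$. Then $d_\ell(t) \leq C \big( d_\ell(0) + \eta \big) e^{C M t}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\cK > 0$, and set $K := 8 C_0 \cK$ and $T_\eps := K^{-2}$. For $C_*$ large enough, we have $\eps K \leq \delta$, and $(i)$ follows from Corollary~\ref{cor:T}. Statements $(ii)$ and $(iii)$ are the two parts of Proposition~\ref{prop:error}, with $\ell = 0$ and $M = 1$.

For $(iv)$, set $T_\eps^* := (8 C_0 \kappa)^{-2} \leq T_\eps$. Corollary~\ref{cor:T} with $\eps = 0$, and the uniqueness in Proposition~\ref{prop:local}~$(i)$, show that $(U, \Phi)$ has the required regularity on $[0, T_\eps^*]$. On this interval, the functions $\sin \Phi$, $\nabla \Phi$, $\sin \Phi_\eps$ and $\nabla \Phi_\eps$ are bounded by $8 C_0 \kappa$ in the algebra $H^k$. Hence the gradients of $\cos \Phi$, of $\cos \Phi_\eps$ and of $\sin \Phi_\eps \sin \Phi$ are bounded by $C \kappa^2$ in $H^{k - 1}$. By~\eqref{eq:tame}, so is the gradient of
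$$\cos(\Phi_\eps \pm \Phi) = \cos \Phi_\eps \cos \Phi \mp \sin \Phi_\eps \sin \Phi.$$
By~\eqref{eq:mult}, Proposition~\ref{prop:error}~$(ii)$ applies with $\ell = k - 3$ and $M = C (1 + \kappa^2)$, which proves $(iv)$.

If $\cK$ or $\kappa$ vanishes, the corresponding data are equilibria and the lifespan is to be read as $+ \infty$. It is then enough to replace the vanishing quantity by a small positive number in the argument above, and to let this number tend to $0$.
\end{proof}

\subsection{Outline of the paper}

Propositions~\ref{prop:local} and~\ref{prop:diff} are proved in Section~\ref{sec:cauchy}. Section~\ref{sec:derivation} contains the proofs of Proposition~\ref{prop:energy}, Corollary~\ref{cor:T} and Proposition~\ref{prop:error}. Appendix~\ref{sec:sobolev} lists the facts about Sobolev spaces that we use.

\section{The Cauchy problem for the Sine-Gordon and viscous systems}
\label{sec:cauchy}

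\subsection{Proof of Proposition~\ref{prop:local}}

The phase need not be square integrable, so we subtract a smooth background, as in~\cite{BM, dLG}. Given $\Phi^0 \in H_{\sin}^\ell$, let $\Phi_* := \chi * \Phi^0$, where $\chi \in \cC_c^\infty$ has integral $1$. Then $\nabla \Phi_*$ lies in every Sobolev space $H^j$. The $L^2$ norm of $\Phi^0 - \Phi_*$ is controlled by that of $\nabla \Phi^0$, so that $\Phi^0 - \Phi_* \in H^\ell$. Moreover, $|\sin \Phi_*| \leq |\sin \Phi^0| + |\Phi^0 - \Phi_*|$. By the chain rule, $\sin \Phi_*$ therefore lies in every $H^j$, and all the derivatives of $\cos \Phi_*$ are bounded. Lemma~\ref{lem:sobolev}~$(i)$ now shows that the map
\begin{equation}
\label{eq:sin}
\psi \mapsto \sin(\Phi_* + \psi) = \sin \Phi_* + (\cos \psi - 1) \sin \Phi_* + \sin \psi \cos \Phi_*
\end{equation}
sends real-valued functions of $H^k$ into $H^k$, and is Lipschitz on bounded sets. The same holds for $\psi \mapsto \sin(2 \Phi_* + 2 \psi)$.

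For $\eps = \nu = 0$, set $\psi := \Phi - \Phi_*$. The system reads
$$\partial_t U = \Delta \psi + \Big( \Delta \Phi_* - \frac{\sigma}{2} \sin(2 \Phi_* + 2 \psi) \Big), \qquad \partial_t \psi = U.$$
The bracket is a globally Lipschitz function of $\psi$ from $H^1$ to $L^2$, and it is Lipschitz on bounded sets from $H^{k + 1}$ to $H^k$. The contraction principle, applied to the Duhamel formula for the wave group, gives a unique global solution $(U, \psi)$ in $L^2 \times H^1$. For data in $H^k \times H^{k + 1}$, it gives a solution in this space, which can be continued as long as its norm stays bounded. Any solution in $\cC^0(\R, L^2 \times H_{\sin}^1)$ has $\psi \in \cC^0(\R, H^1)$, because $\partial_t \psi = U$. This proves $(i)$.

For $\eps, \nu > 0$, set $\psi := z - \Phi_*$, so that $\Phi = \Phi_* + \Re \psi$ and $U = \eps^{-1} \tanh(\Im \psi)$. Equation~\eqref{eq:z} reads
$$\partial_t \psi = (\nu + i \eps) \Delta \psi + \big( (\nu + i \eps) \Delta \Phi_* + U - i \eps \sigma c S - \eps^2 U B \big).$$
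The bracket is again Lipschitz on bounded sets from $H^{k + 1}$ to $H^k$. The semigroup $e^{t (\nu + i \eps) \Delta}$ maps $H^k$ to $H^{k + 1}$ with norm at most $C (1 + (\nu t)^{-1/2})$, which is integrable near $t = 0$. The contraction principle gives a solution $\psi$, continuous with values in $H^{k + 1}$, which can be continued as long as its norm stays bounded.

In both cases, $W$ is continuous with values in $H^k$. If it is bounded on a finite interval, then $\psi$ is bounded in $L^2$ by~\eqref{eq:dtz}, while $U$ and $\nabla \psi = Z - \nabla \Phi_*$ are bounded in $H^k$. The solution can then be continued, which proves $(ii)$. \qed

\subsection{Proof of Proposition~\ref{prop:diff}}

In this proof, $A$ may change from line to line, with the dependence allowed in the statement. Set $y := z_1 - z_2$ and $r := (\rho_1 \rho_2)^{1/2}$. Then
\begin{gather*}
U_1 \, Z_1 \cdot Z_1 - U_2 \, Z_2 \cdot Z_2 = (U_1 Z_1 + U_2 Z_2) \cdot \nabla y + (U_1 - U_2) \, Z_1 \cdot Z_2,\\
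\nabla r = - \eps r \, (U_1 Q_1 + U_2 Q_2),
\end{gather*}
where the second line follows from~\eqref{eq:grad}. Subtracting the two equations~\eqref{eq:z}, we obtain
\begin{equation}
\label{eq:diff}
r \, \partial_t y = i \eps \div(r \nabla y) - r \, b \cdot \nabla y + r h,
\end{equation}
with the \emph{real} vector field $b := \eps^2 (U_1 P_1 + U_2 P_2)$, and with
$$h := \nu_1 \Delta z_1 - \nu_2 \Delta z_2 - \eps^2 (U_1 - U_2) \, Z_1 \cdot Z_2 + g(z_1) - g(z_2).$$
Here $g := U (1 - \eps^2 \sigma S^2) - i \eps \sigma c S$. Both $U$ and $g$ are globally Lipschitz functions of $z \in \C$, so that $\| h \|_{L^2} \leq A (\| y \|_{L^2} + \nu_1 + \nu_2)$. Since $\rho_j = \cosh^{-2}(\Im z_j)$, the assumptions and~\eqref{eq:dtz} bound $r$, $1/r$, $\partial_t r$ and $\div(r b)$ by $A$ in $L^\infty$. They also show that $y$ is bounded in $H^{k + 1}$, and Lipschitz in time with values in $L^2$.

Multiply~\eqref{eq:diff} by $2 \bar{y}$, integrate and take the real part. The first term on the right disappears, and
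$$\frac{d}{dt} \int r |y|^2 = \int \big( \partial_t r + \div(r b) \big) |y|^2 + 2 \Re \int r h \bar{y} \leq A \Big( \int r |y|^2 + (\nu_1 + \nu_2)^2 \Big).$$
As $y(0) = 0$, the Gronwall lemma gives the result. \qed

\section{The derivation of the Sine-Gordon system}
\label{sec:derivation}

\subsection{Proof of Proposition~\ref{prop:energy}}

In this proof, we write $K = K(t) := \| W(t) \|_{H^k}$. Thus $\eps K \leq \delta \leq 1$, and~\eqref{eq:rho} holds.

\begin{step}
The system satisfied by $W$ and its derivatives.
\end{step}

By the chain rule,
$$(\partial_t - \nu \Delta) U = \rho \, (\partial_t - \nu \Delta) V + 2 \nu \rho U |Q|^2, \qquad (\partial_t - \nu \Delta) S = c \, (\partial_t - \nu \Delta) \Phi + \nu S |P|^2.$$
We insert~\eqref{eq:VPhi} in these formulae. We also take the gradient of~\eqref{eq:z}, using~\eqref{eq:grad} and the identity $\nabla (Z \cdot Z) = 2 (Z \cdot \nabla) Z$, which holds because $Z$ is a gradient. The result is
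\begin{equation}
\label{eq:W}
(\partial_t - \nu \Delta) W = \cL W + R.
\end{equation}
Here, for $w = (u, s, \zeta)$ with values in $\R \times \R \times \C^N$ and $\zeta = p + i q$,
$$\cL w := \begin{pmatrix} \rho \div p - \sigma \rho c s\\ c u - \eps c \div q\\ i \eps \Delta \zeta - 2 \eps^2 U (Z \cdot \nabla) \zeta + \nabla u - i \eps \sigma c \nabla s \end{pmatrix},$$
while
$$R := \begin{pmatrix} 2 \rho U (\nu Q - \eps P) \cdot Q\\ \nu S |P|^2 - \eps^2 c \, U \Re B\\ i \eps \sigma S^2 P - \eps \rho B Q - 2 \sigma \eps^2 c \, U S P \end{pmatrix}.$$

Since $H^k$ is an algebra, \eqref{eq:grad} and~\eqref{eq:rho} give
\begin{equation}
\label{eq:coef1}
\| \nabla \rho \|_{H^k} + \| \nabla c \|_{H^k} + \| U Z \|_{H^k} + \| \rho U P \|_{H^k} \lesssim K^2.
\end{equation}
By~\eqref{eq:mult}, multiplication by $\eps^2 c$ then has norm at most $C \eps^2 (1 + K^2) \lesssim 1$ on $H^k$. Now $\rho c = c - (\eps^2 c) U^2$, and each term in $R$ is, up to a bounded constant, a product of three components of $W$ with one of the factors $1$, $\rho$ or $\eps^2 c$. Therefore,
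\begin{equation}
\label{eq:coef2}
\| \nabla (\rho c) \|_{H^{k - 1}} \lesssim K^2 \qquad \text{and} \qquad \| R \|_{H^k} \lesssim K^3.
\end{equation}
The variable coefficients of $\cL$ are $\rho$, $c$, $\rho c$ and $U Z$, and they appear only in terms of order at most one. By~\eqref{eq:coef1}, \eqref{eq:coef2} and the commutator estimate~\eqref{eq:comm}, we conclude that
\begin{equation}
\label{eq:alpha}
(\partial_t - \nu \Delta) \partial^\alpha W = \cL \, \partial^\alpha W + f_\alpha, \qquad \text{with} \quad \| f_\alpha \|_{L^2} \lesssim K^3 \quad \text{for } |\alpha| \leq k.
\end{equation}

\begin{step}
The weighted $L^2$ identity.
\end{step}

Let $\langle \cdot, \cdot \rangle_\rho$ be the real scalar product associated with the norm
$$\| w \|_\rho^2 := \int \big( u^2 + \sigma \rho s^2 + \rho |\zeta|^2 \big),$$
which is equivalent to the $L^2$ norm by~\eqref{eq:rho}. Let $w \in H^2$. The formula for $\nabla \rho$ in~\eqref{eq:grad} gives
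$$\rho \big( i \eps \Delta \zeta - 2 \eps^2 U (Z \cdot \nabla) \zeta \big) = i \eps \sum_{j = 1}^N \partial_j (\rho \, \partial_j \zeta) - 2 \eps^2 \rho U (P \cdot \nabla) \zeta.$$
The first term on the right is skew-symmetric, so it does not contribute to $\langle \cL w, w \rangle_\rho$. The terms $\mp \sigma \rho c s u$ from the first two rows cancel. What remains is
\begin{equation}
\label{eq:key}
\begin{split}
\langle \cL w, w \rangle_\rho & = \int \Big( \rho \div(u p) - \eps \sigma \rho c \div(s q) - \eps^2 \rho U P \cdot \nabla |\zeta|^2 \Big)\\
& = \int \Big( - u \, p \cdot \nabla \rho + \eps \sigma s \, q \cdot \nabla (\rho c) + \eps^2 |\zeta|^2 \div(\rho U P) \Big).
\end{split}
\end{equation}
This is bounded by $C K^2 \| w \|_\rho^2$, by~\eqref{eq:coef1}, \eqref{eq:coef2} and the embedding $H^{k - 1} \subset L^\infty$.

For the viscous term, integration by parts gives
$$2 \langle \Delta w, w \rangle_\rho \leq \int (\sigma s^2 + |\zeta|^2) \, \Delta \rho,$$
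and $\| \Delta \rho \|_{L^\infty} \lesssim K^2$ by~\eqref{eq:coef1}. Finally, $\partial_t \rho = - 2 \eps \rho U \Im \partial_t z$ is bounded by $C K^2$, by~\eqref{eq:dtz}. Hence any Lipschitz function $w : [0, T] \to H^2$ with $(\partial_t - \nu \Delta) w = \cL w + f$ satisfies, for almost every $t$,
\begin{equation}
\label{eq:linear}
\frac{d}{dt} \| w \|_\rho^2 \leq C K^2 \| w \|_\rho^2 + C \| f \|_{L^2} \| w \|_\rho.
\end{equation}

\begin{step}
Conclusion.
\end{step}

Let $|\alpha| \leq k$, and let $J_n$ be the mollifiers of Lemma~\ref{lem:sobolev}. The functions $w_n := J_n \partial^\alpha W$ are Lipschitz from $[0, T]$ to $H^2$. By~\eqref{eq:alpha}, they solve the same linear equation as $\partial^\alpha W$, with the source terms
$$f_{\alpha, n} := J_n f_\alpha + [J_n, \cL] \, \partial^\alpha W.$$
The second order part of $\cL$ commutes with $J_n$, and its other coefficients are bounded and Lipschitz in space, uniformly in time. The Friedrichs lemma and dominated convergence thus give $f_{\alpha, n} \to f_\alpha$ in $L^2([0, T], L^2)$. Also, $w_n(t) \to \partial^\alpha W(t)$ in $L^2$ for each $t$. Applying~\eqref{eq:linear} and the Gronwall lemma to $w_n - w_{n'}$, we see that $(w_n)$ is a Cauchy sequence in $\cC^0([0, T], L^2)$. Hence $W \in \cC^0([0, T], H^k)$. Integrating~\eqref{eq:linear} for $w_n$ and letting $n \to \infty$, we obtain
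$$\| \partial^\alpha W(t) \|_{\rho(t)}^2 \leq \| \partial^\alpha W(0) \|_{\rho(0)}^2 + C \int_0^t K(\tau)^4 \, d\tau.$$
Summing over $\alpha$ ends the proof. \qed

\subsection{Proof of Corollary~\ref{cor:T}}

Set $T := K^{-2}$ and $L := K/(2 \sqrt{C_0}) \leq K$. Since $\eps \| U^0 \|_{H^k} \leq \delta$, the bounds~\eqref{eq:rho} hold for the datum. For $\eps > 0$, Lemma~\ref{lem:sobolev}~$(i)$ then gives $V^0 = \eps^{-1} \operatorname{artanh}(\eps U^0) \in H^{k + 1}$. As $Q = \eps \nabla U/\rho$, we also have
$$C_0 \| W(0) \|_{H^k}^2 \leq 4 C_0 \, \cK_\eps(U^0, \Phi^0)^2 \leq \frac{L^2}{4}.$$
Consider a solution given by Proposition~\ref{prop:local}~$(ii)$. As long as $t \leq T$ and $\| W \|_{H^k} \leq L$ on $[0, t]$, Proposition~\ref{prop:energy} yields
$$\| W(t) \|_{H^k}^2 \leq \frac{L^2}{4} + C_0 L^4 T = \frac{L^2}{2}.$$
By continuity and the continuation criterion, $T_{\max} > T$ and $\| W \|_{H^k} \leq L$ on $[0, T]$. Together with Proposition~\ref{prop:local}~$(i)$, this settles the case $\eps = 0$.

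Fix now $\eps > 0$, and let $z^\nu$ be the solution with viscosity $\nu \in (0, 1]$ and datum $z^0 := \Phi^0 + i \eps V^0$. By the previous bound and~\eqref{eq:dtz}, the functions $z^\nu - z^0$ are bounded in $\cC^0([0, T], H^{k + 1})$, uniformly in $\nu$. By Proposition~\ref{prop:diff}, they converge in $\cC^0([0, T], L^2)$ as $\nu \to 0$, and hence in $\cC^0([0, T], H^k)$ by interpolation. The right-hand side of~\eqref{eq:z} then converges in $\cC^0([0, T], L^2)$, so that the limit solves~\eqref{eq:z} with $\nu = 0$. By weak lower semicontinuity, it is admissible and satisfies $\| W \|_{H^k} \leq K$. Proposition~\ref{prop:energy} shows that $W$, and therefore $\eps \nabla U = \rho Q$, is continuous with values in $H^k$. Since $\Phi - \Phi^0 \in \cC^0([0, T], L^2)$, the pair $(U, \Phi)$ is a solution to~\eqref{HLL} in $\cC^0([0, T], \NV^{k + 1})$.

Conversely, consider any solution in this class. The function $U(t)$ is continuous and vanishes at infinity, so that $\eps \| U(t) \|_{L^\infty} < 1$ for each $t$. By continuity in time, the maximum of this quantity on $[0, T]$ is less than $1$. Hence $V$ is bounded in $H^{k + 1}$. The second equation in~\eqref{HLL} bounds $\partial_t \Phi$ in $L^2$, so that $\Phi - \Phi_*$ is bounded in $H^{k + 1}$, and $S$ is bounded in $H^k$ by~\eqref{eq:sin}. The solution is thus admissible, and uniqueness follows from Proposition~\ref{prop:diff} with $\nu_1 = \nu_2 = 0$. \qed

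\subsection{Proof of Proposition~\ref{prop:error}}

We restore the index $\eps$. Subtracting~\eqref{SGS} from~\eqref{HLL} gives
\begin{equation}
\label{eq:error}
\partial_t v = \Delta \varphi - \sigma \cos(\Phi_\eps + \Phi) \sin \varphi + F, \qquad \partial_t \varphi = v + G,
\end{equation}
where
$$F := \eps^2 \big( \sigma c_\eps S_\eps U_\eps^2 - \div(U_\eps^2 P_\eps) \big), \qquad G := - \eps^2 \big( \div(\rho_\eps^{-1} \nabla U_\eps) + U_\eps \Re B_\eps \big).$$
By~\eqref{eq:rho}, \eqref{eq:coef1} and~\eqref{eq:mult}, we have $\| F \|_{H^{k - 1}} \lesssim \eps^2 K^3 (1 + K^2) = K^2 \eta$ and $\| G \|_{H^{k - 2}} \lesssim \eta$. Since $K^2 t \leq 1$, it follows that
\begin{equation}
\label{eq:source}
\int_0^t \| F \|_{H^{k - 1}} \, d\tau \lesssim \eta \qquad \text{and} \qquad \int_0^t \| G \|_{H^{k - 2}} \, d\tau \lesssim \eta t.
\end{equation}

If $\varphi(0) \in L^2$, the second equation in~\eqref{eq:error} shows that $\varphi \in \cC^0([0, T], L^2)$. The Klein-Gordon operator $(v, \varphi) \mapsto (\Delta \varphi - \varphi, v)$ generates a unitary group on $H^{-1} \times L^2$. We treat the rest of~\eqref{eq:error} as a source term. The Duhamel formula, \eqref{eq:source} and the inequality $|\sin \varphi| \leq |\varphi|$ give
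$$\| \varphi(t) \|_{L^2} \lesssim \| \varphi(0) \|_{L^2} + \| v(0) \|_{L^2} + \eta (1 + t) + \int_0^t \| \varphi(\tau) \|_{L^2} \, d\tau,$$
and $(i)$ follows from the Gronwall lemma.

For $(ii)$, we combine the first equation in~\eqref{eq:error} with
$$\partial_t \nabla \varphi = \nabla v + \nabla G, \qquad \partial_t \sin \varphi = \cos(\Phi_\eps - \Phi) \, (v + G).$$
The operator $(v, p) \mapsto (\div p, \nabla v)$ generates a unitary group on $H^\ell$. We use the Duhamel formula for $(v, \nabla \varphi)$, and we integrate the equation for $\sin \varphi$ in time. As $\ell + 1 \leq k - 2$, we deduce from~\eqref{eq:source} that
$$d_\ell(t) \lesssim d_\ell(0) + \eta (1 + M t) + M \int_0^t d_\ell(\tau) \, d\tau.$$
The Gronwall lemma and the inequality $1 + M t \leq e^{M t}$ give $(ii)$. \qed

\appendix
\section{Classical estimates in Sobolev spaces}
\label{sec:sobolev}

Fix $\chi \in \cC_c^\infty$ with integral $1$, and let $J_n$ be the convolution with $n^N \chi(n \, \cdot)$.

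\begin{lem}
\label{lem:sobolev}
Let $k > N/2 + 1$ be an integer.

$(i)$ For any integer $j > N/2$, the space $H^j$ is an algebra, and it embeds into the space of continuous functions vanishing at infinity. If $\Gamma \in \cC^\infty(\R)$ and $\Gamma(0) = 0$, then $f \mapsto \Gamma(f)$ maps real-valued functions of $H^j$ into $H^j$, and is Lipschitz on bounded sets.

$(ii)$ If $a, b \in L^\infty$ and $\nabla a, \nabla b \in H^{k - 1}$, then
\begin{align}
\| \partial^\alpha (a f) - a \, \partial^\alpha f \|_{L^2} & \lesssim \| \nabla a \|_{H^{k - 1}} \| f \|_{H^{|\alpha| - 1}} \qquad (1 \leq |\alpha| \leq k), \label{eq:comm}\\
\| a f \|_{H^\ell} & \lesssim \big( \| a \|_{L^\infty} + \| \nabla a \|_{H^{k - 1}} \big) \| f \|_{H^\ell} \qquad (0 \leq \ell \leq k), \label{eq:mult}\\
\| \nabla (a b) \|_{H^{k - 1}} & \lesssim \| a \|_{L^\infty} \| \nabla b \|_{H^{k - 1}} + \| b \|_{L^\infty} \| \nabla a \|_{H^{k - 1}}. \label{eq:tame}
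\end{align}

$(iii)$ (Friedrichs lemma.) If $a \in W^{1, \infty}$ and $f \in L^2$, then $[J_n, a] f$ and $[J_n, a] \partial_j f$ tend to $0$ in $L^2$. Their norms are at most $C \| a \|_{W^{1, \infty}} \| f \|_{L^2}$ for all $n$.
\end{lem}

\begin{proof}
For $(i)$, see~\cite[Chapter 13]{Tay}, and for $(iii)$, see~\cite{Fri} and~\cite[Section 17.1]{Hor}. The commutator in~\eqref{eq:comm} is a combination of products $\partial^\beta a \, \partial^{\alpha - \beta} f$ with $0 \neq \beta \leq \alpha$. Their factors lie in $H^{k - |\beta|}$ and $H^{|\beta| - 1}$. These two indices are non-negative and add up to $k - 1 > N/2$, so that the product is bounded in $L^2$ by the H\"older and Sobolev inequalities. This proves~\eqref{eq:comm}, and~\eqref{eq:mult} follows. Estimate~\eqref{eq:tame} is Moser's inequality. It results from the Leibniz rule, the H\"older inequality and the Gagliardo-Nirenberg inequality~\cite{Nir}
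$$\| \partial^\beta a \|_{L^{2 j/|\beta|}} \lesssim \| a \|_{L^\infty}^{1 - |\beta|/j} \, \| \nabla^j a \|_{L^2}^{|\beta|/j} \qquad (1 \leq |\beta| \leq j \leq k),$$
applied to $a$ and to $b$.
\end{proof}

\end{document}
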